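\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

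\title[Pure-injectivity of $\infty$-cotilting modules]{Pure-injectivity of $\infty$-cotilting modules depends on large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a strongly compact cardinal we construct an $\infty$-cotilting module
that is not pure-injective. If $0^\sharp$ does not exist, we prove that all
$\infty$-cotilting modules are pure-injective. The extension of the theorem of
Bazzoni and \v S\v tov\'\i\v cek to infinite injective dimension is therefore
independent of ZFC, provided that a strongly compact cardinal is consistent.
\end{abstract}

\maketitle

\section{Introduction}

For a module $N$, let $\Prod N$ be the class of direct summands of powers of
$N$, and let ${}^\perp N$ be the class of modules $M$ with $\Ext^n(M,N)=0$ for
all $n\geq1$. Positselski and \v S\v tov\'\i\v cek \cite[Section~2]{PS} call $N$
\emph{$\infty$-cotilting}, or \emph{big Wakamatsu cotilting}, if
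\begin{equation}\label{eq:rigid}
 \Ext^n(N^X,N)=0\qquad\text{for all sets $X$ and all $n\geq1$},
\end{equation}
and every projective module $P$ has an exact sequence
\begin{equation}\label{eq:coresolution}
 0\longrightarrow P\longrightarrow N^0\longrightarrow N^1
 \longrightarrow\cdots\qquad(N^i\in\Prod N)
\end{equation}
that stays exact under $\Hom(-,N)$. This extends the notion of an
$n$-cotilting module by dropping the bound on the injective dimension.

A basic theorem of cotilting theory says that $n$-cotilting modules are
pure-injective. It is due to Bazzoni for $n=1$ \cite{Baz03} and to
\v S\v tov\'\i\v cek for all finite $n$ \cite{Sto06}. It is the reason why the
abelian category cotilted at such a module is a Grothendieck category
\cite{Sto14}. The theorem has been extended to cosilting modules \cite{BP},
bounded cosilting complexes \cite{MV}, $1$-cotilting objects of Grothendieck
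categories \cite{CS}, and $n$-cosilting modules \cite{HHZ}. Each of these
extensions keeps a finite homological bound. To our knowledge, it has remained
open whether $\infty$-cotilting modules are pure-injective. We show that the
answer depends on set theory.

The counterexample is defined as follows. Let $\kappa$ be a strongly compact
cardinal, and let $V$ be a vector space of dimension $\kappa$ over
$k=\mathbb F_2$. For any vector space $U$, write $\cK(U)$ for the set of its
subspaces of codimension less than $\kappa$, ordered by reverse inclusion. Put
\begin{equation}\label{eq:G}
 A=\End_k(V),\qquad G=\varprojlim_{L\in\cK(V)}V/L.
\end{equation}
The ring $A$ acts on $G$ by $(ag)_L=a(g_{a^{-1}L})$, and $V$ is a submodule of
$G$. Let $\Lambda$ be the $k$-algebra with basis $1$, $e_n$, $d_n$ $(n\geq0)$
in which the $e_n$ are orthogonal idempotents, $d_n=e_nd_ne_{n+1}$, and
$d_md_n=0$. Set
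\begin{equation}\label{eq:W}
 R=A\otimes_k\Lambda,\qquad J=\Hom_k(R,k),\qquad W=G\oplus J.
\end{equation}
Here $A$-modules are $R$-modules through the homomorphism $\rho:R\to A$ that is
the identity on $A$, sends $e_0$ to $1$, and kills the other $e_n$ and all $d_n$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa$ is strongly compact, then the $R$-module $W$ in
\eqref{eq:W} is $\infty$-cotilting and is not pure-injective. Direct limits are
not exact in the abelian category cotilted at $W$.
\item[(b)] Assume that $0^\sharp$ does not exist, as is the case in the
constructible universe. Over any ring, a module $N$ with
$\Ext^1(N^X,N)=\Ext^2(N^X,N)=0$ for all sets $X$ is pure-injective. In
particular, every $\infty$-cotilting module is pure-injective.
\end{enumerate}
Hence, if ZFC is consistent with a strongly compact cardinal, the statement
that all $\infty$-cotilting modules are pure-injective is independent of ZFC.
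\end{theorem}

By (b), every counterexample implies the existence of $0^\sharp$, so some large
cardinal hypothesis is necessary in (a). We do not determine the exact
consistency strength, nor whether a counterexample can occur over a commutative
or Noetherian ring. The next theorem, proved in ZFC, identifies the condition
that has to be added to \eqref{eq:rigid}.

\begin{theorem}\label{thm:criterion}
For a module $N$ over any ring, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Ext^1\bigl((N^{(I)})^X,N\bigr)=0$ for all sets $I$ and $X$.
\item[(ii)] $N$ is pure-injective and $\Ext^1(N^X,N)=0$ for all sets $X$.
\end{enumerate}
\end{theorem}

The proofs in \cite{Baz03,Sto06} apply a counting argument to submodules of
powers of $N$, and finite injective dimension is used to place these submodules
in ${}^\perp N$. We instead build nonzero Ext classes by transfinite recursion.
Lemma~\ref{lem:first-ext} is Shelah's diamond argument for the Whitehead
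problem \cite{She74}. The use of square sequences, and the comparison of
extensions with colourings of ladder systems in Section~\ref{sec:criterion},
also follow the theory of almost free modules, for which we refer to Eklof and
Mekler \cite{EM}. Trivializing cocycles with a complete ultrafilter, as in
Lemma~\ref{lem:ultrafilter}, is a known device for derived limits; see Bergfalk
and Lambie-Hanson \cite{BLH}.

Both parts of Theorem~\ref{thm:main} view a very large power of a module as a
directed union of small powers. Strong compactness makes the higher derived
limits of this system vanish. Square and diamond allow a failure of
pure-injectivity to be turned into a nonzero class in degree one or two. The
algebra $\Lambda$ serves only to make $G$ orthogonal to the injective modules.

Rings are associative with identity, and modules are unital left modules unless
stated otherwise. An \emph{$X$-summation} on $N$ is a homomorphism $N^X\to N$
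extending the sum map $N^{(X)}\to N$. A module is pure-injective if and only if
it has an $X$-summation for every set $X$ \cite[Theorem~7.1]{JL}. An uncountable
regular cardinal $\kappa$ is strongly compact if every $\kappa$-complete filter
extends to a $\kappa$-complete ultrafilter; such a cardinal is strongly
inaccessible \cite{Jech}. Strong compactness is assumed in
Sections~\ref{sec:linear} and~\ref{sec:example}, and the nonexistence of
$0^\sharp$ in Section~\ref{sec:sharp}.

\section{The full linear ring and the completed module}\label{sec:linear}

For a vector space $U$ and $L\in\cK(U)$, put
\[
 P_L=\Hom_k(U/L,V),\qquad F(U)=\bigcup_{L\in\cK(U)}P_L\subseteq\Hom_k(U,V).
\]
These are $A$-modules under composition, and $F(U)$ consists of the maps of
rank less than $\kappa$. In particular, $\fa=F(V)$ is a two-sided ideal of $A$.
If $a\in A$ vanishes on $L\in\cK(V)$, then $a^{-1}L'\supseteq L$ for all $L'$.
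Therefore
\begin{equation}\label{eq:small-rank}
 ag=a(g_L)\in V\quad(g\in G),\qquad\text{and so}\qquad aG=aV.
\end{equation}

\begin{lemma}\label{lem:ultrafilter}
For every vector space $U$ and every $n\geq1$, $\Ext_A^n(F(U),G)=0$.
\end{lemma}

\begin{proof}
Given $L\in\cK(U)$, choose an idempotent $e\in A$ of rank $\dim U/L$. Then
$P_L\cong Ae$ is projective. By \eqref{eq:small-rank},
$\Hom_A(P_L,G)\cong eG=eV$, which has fewer than $\kappa$ elements.

The quotient of $U$ by an intersection of subspaces embeds in the product of
the separate quotients. Since $\kappa$ is strongly inaccessible, any fewer than
$\kappa$ elements of $\cK(U)$ thus have an upper bound. The sets
$\{L':L'\geq L\}$ generate a $\kappa$-complete filter on $\cK(U)$. Extend it to a
$\kappa$-complete ultrafilter $\cU$.

The directed union $F(U)$ has the standard projective resolution with $n$th
term $\bigoplus_{L_0\leq\dots\leq L_n}P_{L_0}$. An $n$-cochain $c$ with values in
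$G$ is a family of maps $c(L_0,\dots,L_n)\in\Hom_A(P_{L_0},G)$, and
\[
 (\dd c)(L_0,\dots,L_{n+1})
 =\sum_{i=0}^{n+1}(-1)^ic(L_0,\dots,\widehat{L_i},\dots,L_{n+1})|_{P_{L_0}}.
\]
Let $c$ be a cocycle of degree $n\geq1$. For fixed $L_0\leq\dots\leq L_{n-1}$,
the function $L\mapsto c(L_0,\dots,L_{n-1},L)$ takes fewer than $\kappa$ values.
It is therefore constant on a member of $\cU$; call the constant
$b(L_0,\dots,L_{n-1})$. Evaluating $(\dd c)(L_0,\dots,L_n,L)=0$ at an $L$ in the
intersection of the $n+1$ relevant members of $\cU$ gives $\dd b=(-1)^nc$.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $T$ is an $A$-module with $\fa T=0$, then $\Ext_A^n(T,G)=0$ for every
$n\geq0$.
\end{lemma}

\begin{proof}
For $L\in\cK(V)$, take an idempotent $e$ with kernel $L$. Then $P_L=Ae$, and
$\Hom_A(P_L,G)\cong eV\cong V/L$. Under this identification the map
$a\mapsto ag$ corresponds to $g_L$, by \eqref{eq:small-rank}. Hence restriction
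\[
 G=\Hom_A(A,G)\longrightarrow\Hom_A(\fa,G)=\varprojlim_L\Hom_A(P_L,G)
\]
is bijective. Together with Lemma~\ref{lem:ultrafilter} for $U=V$, this gives
$\Ext_A^n(A/\fa,G)=0$ for all $n\geq0$.

For general $T$, choose an exact sequence $0\to T'\to(A/\fa)^{(I)}\to T\to0$.
Then $\Hom_A(T,G)=0$ and $\Ext_A^{n+1}(T,G)\cong\Ext_A^n(T',G)$. As $\fa T'=0$,
induction on $n$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:G}
We have $\Ext_A^n(G^X,G)=0$ for all sets $X$ and all $n\geq1$. The module $G$
has no $\omega$-summation.
\end{proposition}

\begin{proof}
Put $U=k^{(X)}$, so that $F(U)\subseteq\Hom_k(U,V)=V^X\subseteq G^X$. For
$a\in\fa$, equation \eqref{eq:small-rank} gives
$aG^X\subseteq\Hom_k(U,aV)\subseteq F(U)$. Thus $\fa$ annihilates $G^X/F(U)$,
and the first assertion follows from Lemmas~\ref{lem:ultrafilter}
and~\ref{lem:torsion}.

Suppose that $\sigma:G^\omega\to G$ is a summation. Let $v=(v_n)_{n<\omega}$ be a
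linearly independent sequence in $V$, and let $e\in\fa$ be an idempotent whose
image is its span. Since $ev=v$, the element $g=\sigma(v)$ lies in $eG=eV$. It
is therefore a finite linear combination of the $v_n$. Choose $a_n\in A$ fixing
$v_n$ and killing $v_m$ for $m\ne n$. Then $a_ng=0$ for large $n$, whereas
$a_ng=\sigma(a_nv)=v_n$ for every $n$. This is a contradiction.
\end{proof}

\section{An \texorpdfstring{$\infty$}{infinity}-cotilting module that is not pure-injective}\label{sec:example}

\begin{lemma}\label{lem:change}
For every $A$-module $M$, every injective $R$-module $E$, and every $n\geq0$,
\[
 \Ext_R^n(M,G)\cong\Ext_A^n(M,G),\qquad\Ext_R^n(E,G)=0.
\]
\end{lemma}

\begin{proof}
We have $e_nR=Ae_n\oplus Ad_n$. Left multiplication by the elements $d_n$
therefore gives a projective resolution of right $R$-modules
\[
 \cdots\longrightarrow e_2R\longrightarrow e_1R\longrightarrow e_0R
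 \xrightarrow{\ \rho\ }A\longrightarrow0.
\]
For any $R$-module $Y$, it follows that $\Tor^R_*(A,Y)$ is the homology of
\begin{equation}\label{eq:complex}
 \cdots\longrightarrow e_2Y\xrightarrow{\ d_1\ }e_1Y
 \xrightarrow{\ d_0\ }e_0Y\longrightarrow0.
\end{equation}
For $Y=M$, this complex is $M$ in degree zero.

On the other side, $Re_0=Ae_0$ and $Re_{n+1}=Ae_{n+1}\oplus Ad_n$. Right
multiplication by the $d_n$ gives an exact sequence
$0\to Re_0\to Re_1\to\cdots$, which $\Hom_R(-,Y)$ carries to
\eqref{eq:complex}. Hence \eqref{eq:complex} is exact for $Y=E$.

In both cases the positive Tor groups vanish. Applying $A\otimes_R-$ to a
projective resolution of $Y$ then yields a projective resolution of
$A\otimes_RY$, so $\Ext_R^n(Y,G)\cong\Ext_A^n(A\otimes_RY,G)$. Finally,
$A\otimes_RM=M$ and $A\otimes_RE=0$.
\end{proof}

\begin{proposition}\label{prop:W}
The $R$-module $W=G\oplus J$ is $\infty$-cotilting and has no
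$\omega$-summation.
\end{proposition}

\begin{proof}
The module $J$ is an injective cogenerator, and its powers are injective. By
Lemma~\ref{lem:change} and Proposition~\ref{prop:G},
\[
 \Ext_R^n(W^X,W)\cong\Ext_R^n(G^X,G)\oplus\Ext_R^n(J^X,G)=0\qquad(n\geq1).
\]
Let $Y\in{}^\perp W$ and $X=\Hom_R(Y,W)$. The evaluation map $Y\to W^X$ is
injective, because $W$ is a cogenerator, and $\Hom_R(-,W)$ makes it surjective.
The long exact Ext sequence shows that its cokernel again lies in ${}^\perp W$.
Iterating, we obtain a sequence \eqref{eq:coresolution} for every member of
${}^\perp W$, including every projective module. A summation on $W$ would induce
one on its direct summand $G$, contrary to Proposition~\ref{prop:G}.
\end{proof}

The category cotilted at $W$ is the unique abelian category $\mathcal A$ with
enough injectives whose subcategory of injective objects is equivalent to
$\Prod W$. It has products and coproducts \cite[Theorem~1.1]{PS}.

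\begin{corollary}\label{cor:ab5}
Direct limits in $\mathcal A$ are not exact.
\end{corollary}

\begin{proof}
Let $Q\in\mathcal A$ be the injective object corresponding to $W$. If direct
limits were exact, $Q^{(\omega)}\to Q^\omega$ would be a monomorphism, being a
direct limit of split monomorphisms. Some morphism $Q^\omega\to Q$ would then
restrict to the identity on each factor. The equivalence with $\Prod W$
preserves products, so $W$ would have an $\omega$-summation.
\end{proof}

\section{Summations and chains of direct summands}

In this section $N$ is a module over an arbitrary ring, and $N$ is not
pure-injective. Let $\nu$ be the least cardinal for which $N$ has no
$\nu$-summation. Clearly $\nu$ is infinite. It is also regular. Otherwise we
could partition $\nu$ into fewer than $\nu$ sets of smaller cardinality, sum
over each set, and then sum the results.

\begin{lemma}\label{lem:chains}
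Let $(M_i)_{i<\delta}$ be an increasing chain of direct summands of a module
$M$, with union $H$.
\begin{enumerate}
\item[(a)] If $\delta<\nu$, every homomorphism $f:H\to N$ extends to $M$.
\item[(b)] If $\delta\leq\nu$ and $\Ext^1(M_i,N)=0$ for all $i$, then
$\Ext^1(H,N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may assume that $\delta$ is a limit ordinal. Fix a summation
$\sigma:N^\delta\to N$. For $x\in N^\delta$, define $y\in N^\delta$ recursively by
\[
 y_i=x_i-\sigma(y|_i),
\]
where $y|_i$ agrees with $y$ below $i$ and is zero elsewhere. The map
$\ell(x)=\sigma(y)$ is a homomorphism, and $\sigma(y|_{i+1})=x_i$ for all $i$.
Suppose that $x_i=x_j$ for all $i\geq j$. Induction gives $y_i=0$ for $i>j$, and
hence $\ell(x)=x_j$. So $\ell$ sends an eventually constant sequence to its
eventual value. If $r_i:M\to M_i$ are retractions, then
$m\mapsto\ell\bigl((fr_i(m))_{i<\delta}\bigr)$ extends $f$.

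For (b), consider an exact sequence $0\to N\to E\to H\to0$. We choose compatible
sections over the $M_i$ recursively. At stage $i$ we have a section over
$\bigcup_{j<i}M_j$, and by hypothesis there is some section over $M_i$. On
$\bigcup_{j<i}M_j$ they differ by a homomorphism to $N$, which extends to $M_i$
by (a). Correcting the second section by this extension makes the two agree.
The union of the chosen sections splits the sequence.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $B=\bigcup_{i<\nu}N^i\subseteq N^\nu$ be the module of sequences with bounded
support. The sum map $N^{(\nu)}\to N$ extends to a homomorphism $s:B\to N$.
\end{corollary}

\begin{proof}
Define compatible summations $s_i:N^i\to N$ for $i<\nu$. At successors put
$s_{i+1}(x)=s_i(x|_i)+x_i$, and at limits use Lemma~\ref{lem:chains}(a).
\end{proof}

\section{Pure-injectivity when \texorpdfstring{$0^\sharp$}{zero sharp} does not exist}\label{sec:sharp}

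Keep $N$, $\nu$ and $s$ as above, and assume that $0^\sharp$ does not exist.
Choose a strong limit cardinal $\mu$ of cofinality $\nu$ that exceeds $\nu$,
$|N|$ and the cardinality of the ring. Put $M=N^\mu$. We shall prove that
$\Ext^1(M,N)$ or $\Ext^2(M,N)$ is nonzero.

Two facts from set theory are needed. For a set $C$ of ordinals, let $\acc C$ be
the set of its limit points below $\sup C$.
\begin{enumerate}
\item[(S1)] If $0^\sharp$ does not exist and $\mu$ is a singular strong limit
cardinal, then $2^\mu=\mu^+$ and $\square_\mu$ holds \cite{Jen,DJ}. The latter
means that there are clubs $C_\beta\subseteq\beta$ of order type at most $\mu$,
for limit $\beta<\mu^+$, such that $C_\gamma=C_\beta\cap\gamma$ whenever
$\gamma\in\acc C_\beta$.
\item[(S2)] If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_S$
holds for every stationary set $S\subseteq\mu^+$ of limit ordinals whose
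cofinality differs from $\cf\mu$ \cite{She10}.
\end{enumerate}
We use $\diamondsuit_S$ in the following standard form. Let $\Omega$ be the union
of a continuous increasing chain $(\Omega_\alpha)_{\alpha<\mu^+}$ of sets of
cardinality at most $\mu$. Then there are functions $g_\alpha:\Omega_\alpha\to N$
$(\alpha\in S)$ such that every $g:\Omega\to N$ extends some $g_\alpha$.

\subsection{A filtration of the product}

\begin{lemma}\label{lem:filtration}
The module $M$ is the union of a continuous increasing chain
$(H_\alpha)_{\alpha<\mu^+}$ of submodules of cardinality $\mu$, with
$N^{(\mu)}\subseteq H_0$, such that $\Ext^1(H_\alpha,N)=0$ whenever $\alpha$ is
zero, a successor, or of cofinality $\nu$.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of partitions of $\mu$ into fewer than $\mu$ parts, with
finer partitions regarded as larger. Then $|\cP|\leq\mu^+$. For $\pi\in\cP$, let
$M_\pi\subseteq M$ consist of the functions constant on each part of $\pi$. It
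is a direct summand of $M$ of cardinality less than $\mu$, and the $M_\pi$ cover
$M$ because $|N|<\mu$. For the Ext assertion we use the standing assumption
\begin{equation}\label{eq:standing}
 \Ext^1(M,N)=0,
\end{equation}
which we may make for this whole section, since otherwise its goal is already
reached. It gives $\Ext^1(M_\pi,N)=0$.

Call $\cQ\subseteq\cP$ a \emph{$\nu$-ideal} if it is the downward closure of an
increasing chain $(\pi_i)_{i<\nu}$. A $\nu$-ideal has cardinality at most $\mu$,
and any fewer than $\nu$ of its elements have an upper bound in it.

Every subset $\{\tau_\xi:\xi<\mu\}$ of $\cP$ lies in a $\nu$-ideal. To see this,
take infinite cardinals $\mu_i$ $(i<\nu)$ increasing to $\mu$. Let $\pi_i$ be the
coarsest common refinement of those $\tau_\xi$ with $\xi<\mu_i$ that have at most
$\mu_i$ parts. Then $\pi_i$ has at most $2^{\mu_i}<\mu$ parts, and the $\pi_i$
form the required chain.

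The union of an increasing chain $(\cQ^j)_{j<\nu}$ of $\nu$-ideals is also a
$\nu$-ideal. Indeed, if $(\pi^j_i)_{i<\nu}$ defines $\cQ^j$, choose
$\pi_i\in\cQ^i$ recursively above all $\pi_j$ with $j<i$ and all $\pi^j_i$ with
$j\leq i$.

We can therefore write $\cP$ as the union of a continuous chain
$(\cQ_\alpha)_{\alpha<\mu^+}$ in which $\cQ_0$ and all $\cQ_{\alpha+1}$ are
$\nu$-ideals. Then $\cQ_\alpha$ is a $\nu$-ideal for $\cf\alpha=\nu$ as well. We
include in $\cQ_0$ all partitions consisting of a point and its complement. Put
$H_\alpha=\bigcup_{\pi\in\cQ_\alpha}M_\pi$ and apply Lemma~\ref{lem:chains}(b).
\end{proof}

From now on \eqref{eq:standing} is in force, and we fix the chain
$(H_\alpha)$ that it provides.

\begin{lemma}\label{lem:nonextension}
For each $\alpha<\mu^+$, there are $\beta>\alpha$ and a homomorphism
$f_\alpha:H_\alpha\to N$ that does not extend to $H_\beta$.
\end{lemma}

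\begin{proof}
Write $H_\alpha$ as an increasing union of sets $K_i$ $(i<\nu)$ of cardinality
less than $\mu$. Since $|N|^{|K_i|}<\mu$, we can recursively choose points
$p_i,q_i<\mu$, all distinct, with $x(p_i)=x(q_i)$ for every $x\in K_i$. For
$x\in H_\alpha$, the sequence $(x(p_i)-x(q_i))_{i<\nu}$ has bounded support. Set
\[
 f_\alpha(x)=s\bigl((x(p_i)-x(q_i))_{i<\nu}\bigr).
\]
The functions supported on $\{p_i:i<\nu\}$ form a copy of $N^\nu$ in $M$. This
copy has cardinality less than $\mu$, so it lies in some $H_\beta$ with
$\beta>\alpha$. Its finitely supported elements belong to $H_\alpha$, and on them
$f_\alpha$ is the sum map. An extension of $f_\alpha$ to $H_\beta$ would thus
restrict to a $\nu$-summation.
\end{proof}

\subsection{The two cocycles}

We compute $\Ext^n(H,N)$ from the canonical free resolution of $H$, whose term
in degree zero is free on the set $H$ and whose later terms are free on the
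underlying sets of the successive kernels. Its bases grow with $H$ and commute
with unions of chains. For $H=H_\alpha$ they have cardinality $\mu$. An
\emph{$n$-cochain on $H$} is a function from the basis in degree $n$ to $N$.
Thus every cochain on $H_\alpha$ extends to a cochain on any later $H_\beta$, and
compatible cochains can be joined at limit ordinals. Put
\[
 T=\{\alpha<\mu^+:\Ext^1(H_\alpha,N)\ne0\}.
\]

\begin{lemma}\label{lem:first-ext}
The set $T$ is stationary.
\end{lemma}

\begin{proof}
Suppose not. After passing to a club and renumbering, we may assume that
$\Ext^1(H_\alpha,N)=0$ for all $\alpha$ and that $f_\alpha$ does not extend to
$H_{\alpha+1}$. By (S2), there are a set $S\subseteq\mu^+$ and $0$-cochains
$g_\alpha$ on $H_\alpha$ $(\alpha\in S)$ such that each $0$-cochain on $M$ extends
one of them.

We construct compatible $1$-cocycles $z_\alpha$ on $H_\alpha$, starting with
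$z_0=0$ and taking unions at limits. Given $z_\alpha$, choose a $0$-cochain
$b_\alpha$ with $\dd b_\alpha=z_\alpha$. If $\alpha\in S$ and
$\dd g_\alpha=z_\alpha$, make the particular choice $b_\alpha=g_\alpha+f_\alpha$,
viewing $f_\alpha$ as a $0$-cocycle. Extend $b_\alpha$ to a cochain
$\tilde b_\alpha$ on $H_{\alpha+1}$, and put $z_{\alpha+1}=\dd\tilde b_\alpha$.

By \eqref{eq:standing}, the union of the $z_\alpha$ equals $\dd g$ for a
$0$-cochain $g$ on $M$. Take $\alpha\in S$ such that $g$ extends $g_\alpha$. Then
$\tilde b_\alpha-g$ is a $0$-cocycle on $H_{\alpha+1}$ extending $f_\alpha$, which
is impossible.
\end{proof}

\begin{proposition}\label{prop:second-ext}
Under \eqref{eq:standing}, we have $\Ext^2(M,N)\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filtration}, $T$ consists of limit ordinals of cofinality
different from $\nu$. Take $(C_\beta)$ as in (S1). There is a stationary
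$S\subseteq T$ on which the order type of $C_\alpha$ has a constant value
$\theta$. From each $C_\beta$ of order type greater than $\theta$, delete the
first $\theta+1$ elements. The new clubs still satisfy the coherence condition
in (S1), and now
\begin{equation}\label{eq:avoid}
 S\cap\acc C_\beta=\varnothing\qquad\text{for all limit }\beta<\mu^+.
\end{equation}
By (S2), there are $1$-cochains $g_\alpha$ on $H_\alpha$ $(\alpha\in S)$ such that
each $1$-cochain on $M$ extends one of them.

We construct $1$-cochains $b_\beta$ on $H_\beta$ with the following properties.
\begin{enumerate}
\item[(1)] $\dd b_\beta$ extends $\dd b_\gamma$ whenever $\gamma<\beta$.
\item[(2)] $b_\beta$ extends $b_\gamma$ whenever $\gamma\in\acc C_\beta$.
\item[(3)] If $\alpha\notin S$, then $b_{\alpha+1}$ extends $b_\alpha$.
\item[(4)] If $\alpha\in S$, then $b_{\alpha+1}|_{H_\alpha}-g_\alpha$ is not a
coboundary.
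\end{enumerate}
Start with $b_0=0$. For $\alpha\notin S$, let $b_{\alpha+1}$ be any extension of
$b_\alpha$. For $\alpha\in S$, choose a $1$-cocycle $v$ on $H_\alpha$ that is not a
coboundary. At most one of $b_\alpha$ and $b_\alpha+v$ differs from $g_\alpha$ by
a coboundary. Let $b_{\alpha+1}$ extend one that does not.

Let $\beta$ be a limit ordinal. If $\acc C_\beta$ is unbounded in $\beta$, the
cochains $b_\gamma$ with $\gamma\in\acc C_\beta$ are compatible by (2) and
coherence. Let $b_\beta$ be their union.

Otherwise $\cf\beta=\omega$. Let $\gamma$ be the largest element of
$\acc C_\beta\cup\{0\}$, and choose successor ordinals
$\gamma+1=\beta_0<\beta_1<\cdots$ with supremum $\beta$. By \eqref{eq:avoid} and
(3), the cochain $c_0=b_{\beta_0}$ extends $b_\gamma$. Suppose that $c_m$ is a
cochain on $H_{\beta_m}$ with $\dd c_m=\dd b_{\beta_m}$. By (1),
$c_m-b_{\beta_{m+1}}$ is a cocycle on $H_{\beta_m}$. Since
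$\Ext^1(H_{\beta_m},N)=0$, it equals $\dd h$ for a $0$-cochain $h$. Extend $h$ to
$\tilde h$ on $H_{\beta_{m+1}}$. Then
\[
 c_{m+1}=b_{\beta_{m+1}}+\dd\tilde h
\]
extends $c_m$ and satisfies $\dd c_{m+1}=\dd b_{\beta_{m+1}}$. The union
$b_\beta$ of the $c_m$ satisfies (1). It satisfies (2) because it extends
$b_\gamma$ and every element of $\acc C_\beta$ below $\gamma$ lies in
$\acc C_\gamma$. This completes the construction.

The union $z$ of the $\dd b_\beta$ is a $2$-cocycle on $M$. Suppose that
$z=\dd g$, and take $\alpha\in S$ such that $g$ extends $g_\alpha$. Then
$b_{\alpha+1}-g$ is a $1$-cocycle on $H_{\alpha+1}$, hence a coboundary by
Lemma~\ref{lem:filtration}. Restricting it to $H_\alpha$ contradicts (4). So $z$
represents a nonzero class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:W} together with Corollary~\ref{cor:ab5}. For
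(b), suppose that $N$ satisfies the stated Ext conditions and is not
pure-injective. Then \eqref{eq:standing} holds, and
Proposition~\ref{prop:second-ext} gives $\Ext^2(N^\mu,N)\ne0$, a contradiction.
The independence assertion follows, since $0^\sharp$ does not exist in the
constructible universe.
\end{proof}

\section{Products of direct sums}\label{sec:criterion}

This section uses only ZFC.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (ii). The module $(N^{(I)})^X$ is the directed union of the modules
$\prod_{x\in X}N^{I_x}$, where the $I_x\subseteq I$ are finite. By a theorem of
Auslander, $\Ext^1(-,N)$ takes direct limits to inverse limits when $N$ is
pure-injective \cite[Lemma~6.28]{GT}. This gives (i).

Now assume (i). Only pure-injectivity requires proof. Suppose that it fails,
and let $\nu$ and $s$ be as in Corollary~\ref{cor:bounded}. Fix a regular
cardinal $\lambda$ greater than $\nu$ and $|\End N|$. For a family
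$Y=(Y_j)_{j<\nu}$ of subsets of $\lambda$, put
\[
 P(Y)=\prod_{j<\nu}N^{(Y_j)},\qquad D(Y)=\bigoplus_{j<\nu}N^{(Y_j)},\qquad
 Z(Y)=P(Y)/D(Y).
\]
Shrinking the sets $Y_j$ gives direct summands of these modules. By (i),
$\Ext^1(P(Y),N)=0$, so the connecting map
\[
 \partial:\Hom(D(Y),N)\longrightarrow\Ext^1(Z(Y),N)
\]
is surjective. Let $\Sigma:D(Y)\to N$ denote the sum map. Write $P_\beta$,
$D_\beta$, $Z_\beta$ when every $Y_j$ equals $\beta\leq\lambda$. For a limit
ordinal $\delta$, set
\[
 P_{<\delta}=\bigcup_{\beta<\delta}P_\beta,\qquad
 Z_{<\delta}=\bigcup_{\beta<\delta}Z_\beta=P_{<\delta}/D_\delta.
\]

\emph{Extending classes.} If $\cf\delta>\nu$, then $P_{<\delta}=P_\delta$. If
$\cf\delta\leq\nu$, Lemma~\ref{lem:chains}(b) applies to a cofinal subchain of
$(P_\beta)_{\beta<\delta}$. In both cases $\Ext^1(P_{<\delta},N)=0$. Every class in
$\Ext^1(Z_{<\delta},N)$ therefore comes from a homomorphism $D_\delta\to N$, and
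so it extends to a class on $Z_\delta$.

\emph{Adjusting classes.} For each $\delta<\lambda$ of cofinality $\nu$, fix an
increasing cofinal sequence $(\eta_\delta(j))_{j<\nu}$ in $\delta$, and put
$Y^\delta_j=[\eta_\delta(j),\delta)$. We claim that every class $\partial t$ on
$Z(Y^\delta)$ extends to a class on $Z_\delta$ that vanishes on $Z_{<\delta}$.
Extend the components of $t$ by zero to maps $t_j:N^{(\delta)}\to N$. These define
$\tilde t:D_\delta\to N$, and $\partial\tilde t$ extends $\partial t$. If
$x\in P_\beta$ with $\beta<\delta$, then $t_j(x_j)=0$ as soon as
$\eta_\delta(j)\geq\beta$. Hence $x\mapsto s\bigl((t_j(x_j))_{j<\nu}\bigr)$ extends
$\tilde t$ to $P_{<\delta}$. This proves the claim.

\emph{The global class.} By Solovay's splitting theorem \cite{Jech}, the set of
ordinals below $\lambda$ of cofinality $\nu$ is the disjoint union of two
stationary sets $S_0$ and $S_1$. We build an increasing chain of exact sequences
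$0\to N\to E_\beta\to Z_\beta\to0$. At a successor, the previous class extends
because $Z_\beta$ is a direct summand of $Z_{\beta+1}$. At a limit $\delta$, take
the union of the earlier sequences and extend its class from $Z_{<\delta}$ to
$Z_\delta$. If $\delta\in S_\eps$, use the claim to make the restriction of the new
class to $Z(Y^\delta)$ equal to $\eps\,\partial\Sigma$. Each new class restricts
to the old one, so it has a representative containing the old sequence. Since
$Z_{<\lambda}=Z_\lambda$, the union of the chain gives $u\in\Ext^1(Z_\lambda,N)$
with
\begin{equation}\label{eq:prescribed}
 u|_{Z(Y^\delta)}=\eps\,\partial\Sigma\qquad(\delta\in S_\eps,\ \eps=0,1).
\end{equation}

Write $u=\partial t$, where $t:D_\lambda\to N$ has components
$t_{\alpha,j}\in\End N$ for $\alpha<\lambda$ and $j<\nu$. For each $j$, there is
$\tau_j\in\End N$ such that $K_j=\{\alpha:t_{\alpha,j}=\tau_j\}$ is unbounded in
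$\lambda$. Let $\tau:N^{(\nu)}\to N$ have components $\tau_j$. The ordinals
$\delta$ in which every $K_j\cap\delta$ is cofinal form a club. For $\eps=0,1$,
take $\delta\in S_\eps$ in this club and choose $\alpha_j\in K_j\cap Y^\delta_j$.
Restricting \eqref{eq:prescribed} to the family of singletons $\{\alpha_j\}$ gives
\[
 \partial\tau=\eps\,\partial\Sigma\quad\text{in }\Ext^1(N^\nu/N^{(\nu)},N).
\]
As this holds for both values of $\eps$, we get $\partial\Sigma=0$. Thus $N$ has a
$\nu$-summation, contrary to the choice of $\nu$.
\end{proof}

\begin{remark}
If $N\in{}^\perp N$ and ${}^\perp N$ is closed under products, then (i) holds.
Such a module is therefore pure-injective in ZFC, whatever its injective
dimension. For the module $W$ of Theorem~\ref{thm:main}(a), closure under
products fails already on projective modules. Indeed,
Theorem~\ref{thm:criterion} gives sets $I$ and $X$ with
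$\Ext^1_A((G^{(I)})^X,G)\ne0$. The ideal $\fa$ annihilates
$(G^{(I)})^X/(V^{(I)})^X$, so Lemmas~\ref{lem:torsion} and~\ref{lem:change} yield
\[
 \Ext^1_R\bigl((V^{(I)})^X,W\bigr)\ne0.
\]
Here $V^{(I)}$ is a projective $R$-module, since $V$ is a direct summand of
$A\cong Re_0$.
\end{remark}

\begin{remark}
The sets $X$ in Theorem~\ref{thm:main}(b) cannot be restricted to a size fixed
in advance. Let $U$ be a vector space of any infinite dimension $\theta$. For
$|X|\leq\theta$, the $\End_k(U)$-module $U^X$ is projective. Nevertheless, the
argument in Proposition~\ref{prop:G} shows that $U$ has no $\omega$-summation.
\end{remark}

\end{document}
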